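\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{The number of lead changes in the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We insert the edges of the complete graph on $n$ vertices in uniform random order, and regard the connected components as competitors in a race led by the largest one. {\L}uczak showed that this race is decided in the critical window. We prove that the lead changes hands $(\frac13+o(1))(\ln n)^2$ times in probability, and we determine how the changes are spread over time. This confirms a growth law predicted by Ben-Naim and Krapivsky. We also prove that the component of the first edge leads from start to finish with probability $\exp(-(\frac1{12}+o(1))(\ln n)^2)$, which is much larger than a Poisson approximation suggests. The count is obtained by running the process backwards. Lead changes then become cuts in the largest percolation cluster, and they can be counted through their compensator.
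\end{abstract}

\section{Introduction and main results}

\subsection{General introduction}

Start from $n$ isolated vertices and insert the $\binom n2$ possible edges one at a time, in uniform random order. Erd\H{o}s proposed to view the evolution of the components as a race; see \cite{Lu,ABS}. We use the following rules. The first edge is the first \emph{leader}. A \emph{lead change} occurs when two components, neither of them the leader, merge into a component with strictly more vertices than the leader. The new component then takes the lead. At every other step, the leader is the component that contains the previous leader. Thus the leader is always a largest component, and it keeps its title in a tie.

The end of the race is well understood. {\L}uczak \cite{Lu} proved that the last lead change occurs when the number of edges is within $O(n^{2/3})$ of $n/2$. Addario-Berry, Bhamidi and Sen \cite{ABS} extended this to a class of multiplicative coalescents by a different method. These results say when the winner emerges, but not how many leaders come before it.

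Ben-Naim and Krapivsky \cite{BK} studied that question by non-rigorous methods. They identified the rate of lead changes with the rate at which components cross the typical size of the leader. From this they predicted that the number of changes grows like $(\ln n)^2$, with a self-similar dependence on time. They also predicted that the probability of seeing no change decays exponentially in the mean number of changes. We are not aware of a proof of either prediction.

The purpose of this work is to settle both questions, with sharp constants. Our starting point comes from the random destruction of trees, a subject initiated by Meir and Moon \cite{MM}. In his study of cut-trees, Berzunza \cite{Ber} removes edges at independent random times, so that the state at each instant is a Bernoulli bond percolation. He then counts the cuts that fall in the root cluster by integrating the size of that cluster over time, the error being a martingale with unit jumps. A martingale of the same kind appears in Bertoin and Miermont \cite{BM}. Read backwards, the random graph process is a destruction of the complete graph. A lead change is then a cut in the largest cluster that leaves no piece larger than the runner-up, and such cuts can be counted in the same way.

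\subsection{The percolation process and the critical window}

Give the edges of the complete graph on $[n]=\{1,\dots,n\}$ independent exponential clocks of rate $1/n$. Let $G(t)$ be the graph of the edges whose clocks have rung by time $t$. For $m\le n$, let $G_m(t)$ be its restriction to $m$ given vertices. We write $L_1(t)\ge L_2(t)$ for the two largest component sizes of $G(t)$, and $g(t)=L_1(t)-L_2(t)$ for their gap. We set
\[
\eps=1-t,\qquad \alpha=\alpha(t)=t-1-\ln t,\qquad \ell=\ell(t)=\ln(n\eps^3),
\]
the last one for $t<1$ only. Note that $\alpha=\frac12\eps^2(1+O(\eps))$ for $\frac12\le t\le\frac32$. The letters $c,C$ denote positive constants that may change from line to line, and limits are as $n\to\infty$.

We use three known facts.
\begin{itemize}
\item[(F1)] For every $\eta>0$ there are $K\ge\lambda\ge1$ such that, for large $n$, the following event has probability at least $1-\eta$:
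\[
K^{-1}n^{2/3}\le L_1(1+\lambda n^{-1/3})\le Kn^{2/3},
\]
and there is no lead change after time $1+\lambda n^{-1/3}$. The statement on the leader is {\L}uczak's theorem \cite{Lu}. For the bounds on $L_1$, see for instance \cite{Al}.
\item[(F2)] For $j\ge1$, the number of connected graphs on $[k]$ with $k-1+j$ edges is at most $C^jj^{-j/2}k^{k-2+3j/2}$; see \cite[Chapter 5]{Bo}.
\item[(F3)] The size of the component of a given vertex in $G_m(t)$ is stochastically dominated by the total progeny $Y_t$ of a Poisson$(t)$ Galton--Watson tree. For $t<1$, we have $\P(Y_t=k)=(kt)^{k-1}e^{-kt}/k!$ and $\E Y_t=1/\eps$.
\end{itemize}

\subsection{Main results}

Let $N_n(t)$ be the number of lead changes up to time $t$, and let $N_n=N_n(\infty)$.

\begin{theorem}\label{T1}
We have, in probability,
\[
\frac{N_n}{(\ln n)^2}\longrightarrow\frac13
\qquad\text{and}\qquad
\sup_{0\le x\le1/3}\left|\frac{N_n(1-n^{-x})}{(\ln n)^2}-(2x-3x^2)\right|\longrightarrow0 .
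\]
\end{theorem}

These are the values to which the heuristic of \cite{BK} leads. If the lead changes behaved like the points of a Poisson process, then $\P(N_n=0)$ would be about $\exp(-\frac13(\ln n)^2)$. The true exponent is four times smaller.

\begin{theorem}\label{T2}
We have
\[
\lim_{n\to\infty}\frac{\ln\P(N_n=0)}{(\ln n)^2}=-\frac1{12}.
\]
\end{theorem}

Loosely speaking, the destruction process dethrones its largest cluster at rate $\sqrt{2/\pi}\,L_1/\sqrt g$. In \cite{Ber}, the rate of the relevant cuts is deterministic to first order. Here it is not, because $\alpha g$ is asymptotically exponential. However, the race runs through many scales of $\eps$, and the gaps at distant scales are asymptotically independent. The rate may therefore be replaced by its mean $2\ell/\eps$, whose integral is asymptotic to $\frac13(\ln n)^2$. Theorem \ref{T2} reflects a different mechanism: the cheapest way to avoid all changes is for one component to grow at twice its natural speed. We do not determine the fluctuations of $N_n$, and we do not prove convergence of its rescaled mean.

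Section \ref{S2} describes the destruction process and the rate of lead changes. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} gives two applications, one of them to the other model considered in \cite{BK}. The proof of the asymptotic independence of the gaps is postponed to Section \ref{S6}.

\section{Destruction in continuous time}\label{S2}

We start with estimates on the number of components. Put $\beta=e^{t/n}-1$. Let $W_k=W_k(t)$ be the sum of $\beta^{e(H)}$ over the connected graphs $H$ on $[k]$, where $e(H)$ is the number of edges. Define $R_k$ by $W_k=k^{k-2}\beta^{k-1}R_k$. The expected number of components of size $k$ in $G_m(t)$ is
\[
z_m(k)=\binom mk W_k\,e^{-t(km-k(k+1)/2)/n}.
\]
We compare it with
\[
\omega(k)=\omega_t(k)=\frac{n}{t\sqrt{2\pi}}\,k^{-5/2}e^{-\alpha k}.
\]

\begin{lemma}\label{Lcount}
Let $\frac12\le t\le\frac32$, and fix $K\ge1$.
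\begin{itemize}
\item[(i)] If $k\le Kn^{2/3}$, then $1\le R_k\le1+C_Kk^{3/2}/n$.
\item[(ii)] If $d\ge0$ and $d+k\le n/2$, then
\[
z_{n-d}(k)=\omega(k)R_k\exp\left(-\frac{\eps}{n}\Big(kd+\frac{k^2}2\Big)+O\Big(\frac1k+\frac kn+\frac{k(d+k)^2}{n^2}\Big)\right).
\]
\item[(iii)] If $t<1$, $m\le n$ and $k\ge1$ is real, then the expected number of components of $G_m(t)$ with at least $k$ vertices is at most $C\omega(k)/\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Cayley's formula and (F2), since $\beta\le C/n$. For $m=n-d$, expanding $\sum_{i<k}\ln(1-(d+i)/n)$ gives
\begin{equation}\label{binom}
\binom mk e^{-t(km-k(k+1)/2)/n}
=\frac{n^k}{k!}\exp\left(-tk-\frac{\eps}{n}\Big(kd+\frac{k^2}2\Big)+O\Big(\frac kn+\frac{k(d+k)^2}{n^2}\Big)\right).
\end{equation}
Part (ii) follows from this, Stirling's formula and $\beta^{k-1}=(t/n)^{k-1}e^{O(k/n)}$. By (F3), the expectation in (iii) is at most $(n/k)\P(Y_t\ge k)$. Since $\P(Y_t=j)\le Cj^{-3/2}e^{-\alpha j}$, this is at most $C\omega(k)/\alpha$.
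\end{proof}

Let $\Pi(t)$ be the partition of $[n]$ into the components of $G(t)$. It is a Markov chain in which two blocks $B,B'$ merge at rate $|B||B'|/n$, and
\[
\P(\Pi(t)=\pi)=e^{-t(n-1)/2}\prod_{B\in\pi}W_{|B|}(t).
\]
Its time reversal is therefore the Markov chain in which, at time $t$, a block $B\cup B'$ splits into $B$ and $B'$ at rate
\[
\frac{|B||B'|}{n}\,\frac{W_{|B|}W_{|B'|}}{W_{|B|+|B'|}} .
\]
We call this chain the \emph{destruction process}; see \cite{BP} for time reversals of this kind.

By Stirling's formula, a block of size $a$ loses a piece of size $i<a/2$ at rate
\[
q_t(a,i)=\binom ai\frac{i(a-i)W_iW_{a-i}}{nW_a}
=\frac{a\,i^{-3/2}}{n\beta\sqrt{2\pi}}\Big(\frac a{a-i}\Big)^{3/2}\frac{R_iR_{a-i}}{R_a}\,e^{O(1/i)} .
\]
For $i=a/2$ the rate is half of this expression. Let $Q_t(a,g)=\sum_{g\le i\le a/2}q_t(a,i)$. Lemma \ref{Lcount}(i) yields
\begin{equation}\label{Qbound}
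Q_t(a,g)\le C_K\,a\,g^{-1/2}\qquad\text{for }\tfrac12\le t\le\tfrac32,\ a\le Kn^{2/3},\ g\ge1 .
\end{equation}
It also yields
\begin{equation}\label{Qasym}
Q_t(a,g)\sim\sqrt{2/\pi}\;a\,g^{-1/2}\qquad\text{if }t\to1,\ g\to\infty,\ g/a\to0,\ a=o(n^{2/3}).
\end{equation}

Now consider a merger at time $t$, and let $L_1,L_2,g$ denote the values just after it. If the merger is a lead change, then $g\ge1$, the new block is the largest one, and both of its parts have size at most $L_2$. So the smaller part has size at least $g$. Conversely, suppose that $g\ge1$, that the new block is the largest one, and that its smaller part has size at least $g+1$. Then both parts are smaller than $L_2$, and the merger is a lead change.

Fix $K$. For an interval $I\subset[\frac12,\frac32]$, let $N^+(I)$ count the mergers during $I$ that satisfy the necessary condition and have $L_1\le Kn^{2/3}$. Define $N^-(I)$ in the same way from the sufficient condition. As long as $L_1\le Kn^{2/3}$, the number of lead changes during $I$ lies between $N^-(I)$ and $N^+(I)$.

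In the destruction process, $N^\pm$ are counting processes with intensities
\[
r^+(t)=Q_t(L_1,g)\ind_{\{g\ge1,\ L_1\le Kn^{2/3}\}},\qquad
r^-(t)=Q_t(L_1,g+1)\ind_{\{g\ge1,\ L_1\le Kn^{2/3}\}} .
\]
The compensated processes are martingales with unit jumps. Hence
\begin{equation}\label{mart}
\E N^\pm(I)=\E\left[\Big(N^\pm(I)-\int_Ir^\pm(t)\dd t\Big)^2\right]=\int_I\E r^\pm(t)\dd t .
\end{equation}

The intensities are large when the gap is small. The next lemma shows that small gaps contribute little, up to and including the critical window. Put $h=h(t)=\min(\eps^{-2},n^{2/3})$.

\begin{lemma}\label{Lgap}
For large $n$, all $\frac12\le t\le1+Kn^{-1/3}$ and all $0<\gamma\le1$,
\[
\E\left[r^+(t)\ind_{\{g\le\gamma h\text{ or }g\ge h/\gamma\}}\right]\le C_K\sqrt h\,(1+\sqrt\gamma\ln n).
\]
In particular, $\E r^-(t)\le\E r^+(t)\le C_K\sqrt h\ln n$.
\end{lemma}

\begin{proof}
For $a>b\ge1$, let $\pi(a,b)=\P(L_1=a,L_2=b)$. Given that two vertex sets are components, the graph on the other vertices is unconditioned. So
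\[
\pi(a,b)=z_n(a)\,z_{n-a}(b)\,H_b(n-a-b),\qquad
H_b(m)=\E\left[\frac{\ind_{\{G_m(t)\text{ has no component larger than }b\}}}{1+Z_{b,m}}\right],
\]
where $Z_{b,m}$ is the number of components of size $b$ in $G_m(t)$. Deleting a vertex cannot decrease the variable inside the expectation. Thus $H_b$ is non-increasing.

Let $b\le Kn^{2/3}$ and $j=\lceil\min(b,h)\rceil$. Suppose that $b<a\le a'\le b+2j$. Then $a'\le3a$, $\alpha(a'-a)\le C$ and $|\eps|(a'-a)\le Cn^{1/3}$. Lemma \ref{Lcount}(i) and (ii) give
\[
z_n(a)z_{n-a}(b)\le C_K\,z_n(a')z_{n-a'}(b),
\]
and therefore $\pi(a,b)\le C_K\pi(a',b)$. Averaging over $b+j\le a'<b+2j$, we obtain
\begin{equation}\label{anti}
\pi(b+i,b)\le C_K\,\P(L_2=b)/j\qquad\text{for }1\le i\le j.
\end{equation}

The intensity $r^+$ vanishes unless $g\le L_2\le Kn^{2/3}$. In that case $r^+\le C_KL_2g^{-1/2}$ by \eqref{Qbound}. We split the expectation according to the value $b$ of $L_2$.

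If $b<h$, then \eqref{anti} covers all gaps $g\le b$, and the contribution is at most $C_K\sqrt b\,\P(L_2=b)$. If $b\ge h$, we use \eqref{anti} for $g\le\gamma h$, and $g^{-1/2}\le\sqrt{\gamma/h}$ for $g\ge h/\gamma$. The contribution is then at most $C_Kb\sqrt{\gamma/h}\,\P(L_2=b)$.

It remains to check that $\E\min(L_2,Kn^{2/3})\le C_Kh\ln n$. When $\eps\ge n^{-1/3}$, this follows from Lemma \ref{Lcount}(iii). Otherwise it follows from $h\ge n^{2/3}/K^2$.
\end{proof}

Finally, we need the law of the normalized gap $X(t)=\alpha(t)g(t)$.

\begin{lemma}\label{Lmix}
Let $0<y<y'<\frac13$, and put $t=1-n^{-y}$ and $t'=1-n^{-y'}$. Then $\alpha(t)L_1(t)/\ell(t)\to1$ in $L^1$. Moreover, $(X(t),X(t'))$ converges in distribution to a pair of independent exponential variables with mean $1$.
\end{lemma}

At a single time, this reflects the classical Poisson behaviour of the largest subcritical components \cite{Bo,Lu}. A complete proof is given in Section \ref{S6}.

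\section{Proof of Theorem \ref{T1}}\label{S3}

We first count the changes over a range of scales that stays away from both ends of the race.

\begin{proposition}\label{Pbulk}
Let $0<\delta\le x<\frac13$ and $I=[1-n^{-\delta},1-n^{-x}]$. For every $K$,
\[
\frac{N^\pm(I)}{(\ln n)^2}\longrightarrow\int_\delta^x2(1-3y)\dd y\qquad\text{in }L^1.
\]
\end{proposition}

\begin{proof}
Write $t_y=1-n^{-y}$. At this time $\eps=n^{-y}$, $h=\eps^{-2}$ and $\ell=(1-3y)\ln n$. Put $V_n^\pm(y)=\eps\,r^\pm(t_y)/\ln n$. A change of variables gives
\[
\frac1{(\ln n)^2}\int_Ir^\pm(t)\dd t=\int_\delta^xV^\pm_n(y)\dd y .
\]
By Lemma \ref{Lgap}, $\E V_n^\pm(y)\le C_K$. So the martingale in \eqref{mart} has $L^2$ norm $O(\ln n)$, and it suffices to study this integral.

Fix a small $\gamma>0$. Choose a continuous function $f$ with compact support in $(0,\infty)$ such that $0\le f(v)\le(\pi v)^{-1/2}$, with equality on $[\gamma,1/\gamma]$. Since $\int_0^\infty(\pi v)^{-1/2}e^{-v}\dd v=1$, we have
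\[
\bar f:=\int_0^\infty f(v)e^{-v}\dd v=1-O(\sqrt\gamma).
\]
We claim that, for every fixed $y$,
\begin{equation}\label{approx}
\limsup_{n\to\infty}\E\left|V_n^\pm(y)-2(1-3y)f(X(t_y))\right|\le C_K\sqrt\gamma .
\end{equation}

On the event $\{\gamma\le X\le1/\gamma\}$, formula \eqref{Qasym} and Lemma \ref{Lmix} give
\[
\eps\,r^\pm=(1+o(1))\,\eps L_1\sqrt{\frac{2\alpha}{\pi X}}=(1+o(1))\,2\ell f(X)
\]
in probability. On the same event, $V_n^\pm\le C_{K,\gamma}\,\alpha L_1/\ell$ by \eqref{Qbound}, and this bound is uniformly integrable. So this event contributes $o(1)$ to \eqref{approx}.

Off this event, we have $g\le3\gamma h$ or $g\ge h/\gamma$, because $\alpha h\to\frac12$. The contribution of $V_n^\pm$ is then at most $C_K\sqrt\gamma+o(1)$ by Lemma \ref{Lgap}. The contribution of $f(X)$ is at most $C\sqrt\gamma+o(1)$ by Lemma \ref{Lmix}. This proves \eqref{approx}.

By Lemma \ref{Lmix} again, $\E f(X(t_y))\to\bar f$, and the covariance of $f(X(t_y))$ and $f(X(t_{y'}))$ tends to $0$ whenever $y\ne y'$. By dominated convergence,
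\[
\int_\delta^x2(1-3y)f(X(t_y))\dd y\longrightarrow\bar f\int_\delta^x2(1-3y)\dd y\qquad\text{in }L^2 .
\]
We integrate \eqref{approx} over $y$, which the uniform bound on $\E V_n^\pm$ allows, and let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\eta>0$, and take $\lambda,K$ from (F1). With probability at least $1-\eta$, all lead changes occur by time $t^*=1+\lambda n^{-1/3}$, and $L_1\le Kn^{2/3}$ up to that time. On this event we may bound the number of changes by $N^\pm$.

Every lead change increases $L_1$. Hence $N_n(\frac12)\le L_1(\frac12)$, whose mean is $O(\ln n)$ by Lemma \ref{Lcount}(iii). Next, \eqref{mart} and Lemma \ref{Lgap} give, for small $\delta>0$,
\begin{align*}
\E N^+\big([\tfrac12,1-n^{-\delta}]\big)&\le C_K\,\delta(\ln n)^2,\\
\E N^+\big([1-n^{-1/3+\delta},t^*]\big)&\le C_K(\delta\ln n+1+\lambda)\ln n .
\end{align*}
We combine these bounds with Proposition \ref{Pbulk} and Markov's inequality. Letting $n\to\infty$, then $\delta\to0$, then $\eta\to0$, we obtain the limit of $N_n/(\ln n)^2$. We also obtain the limit of $N_n(1-n^{-x})/(\ln n)^2$ for each $x\in[0,\frac13]$. The convergence is uniform in $x$, since the functions are monotone and their limit is continuous.
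\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

We now run time forwards and follow the component $\mathcal C(t)$ of vertex $1$. Let $\mathcal H_t$ be the $\sigma$-field generated by $\mathcal C(t)$ and by the clocks of its internal edges that have rung by time $t$. These $\sigma$-fields increase with $t$. Given $\mathcal H_t$, the following hold.
\begin{itemize}
\item The clocks of the edges with no endpoint in $\mathcal C(t)$ have their original law. They define a copy of the whole process $(G_m(s))_{s\ge0}$, with $m=n-|\mathcal C(t)|$. We call it the \emph{outside process}.
\item The edges that leave $\mathcal C(t)$ ring after time $t$ at rate $1/n$, independently of each other and of the outside process.
\end{itemize}
In this section $\eta>0$ is small and fixed. The constants implied in $O(\eta)$ are absolute.

\subsection{The upper bound}

Fix $0<\delta<\frac16$, and let $\mathcal T_\delta$ be the set of times with $n^{-1/3+\delta}\le\eps\le n^{-\delta}$. We first show that the race is very unlikely to be slow.

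\begin{lemma}\label{Llow}
There is $c=c(\delta,\eta)>0$ such that, for large $n$ and all $t\in\mathcal T_\delta$,
\[
\P\left(L_1(t)<(1-\eta)\,2\ell/\eps^2\right)\le\exp(-n^c).
\]
\end{lemma}

\begin{proof}
Let $b=\lceil(1-\eta)2\ell/\eps^2\rceil$ and $D=\lfloor\eta'n\eps\rfloor$, where $\eta'>0$ is small compared with $\eta$. Lemma \ref{Lcount}(ii) gives $z_{n-D}(k)\ge c\,\omega(k)e^{-C\eta'\ell}$ for $b\le k\le b+1/\alpha$. Summing $kz_{n-D}(k)/n$ over these $k$, we see that a given vertex of $G_{n-D}(t)$ lies in a component of size at least $b$ with probability at least
\[
c\,\alpha^{-1}b^{-3/2}e^{-\alpha b-C\eta'\ell}\ge\eps\,e^{-(1-\eta/2)\ell}=:q .
\]

Reveal $M=\lfloor\eps D/4\rfloor$ components of $G(t)$ in turn, each one starting from an unused vertex. Let $S_1,\dots,S_M$ be their sizes truncated at $b$, with $S_i=0$ if no vertex is left. By (F3), each $S_i$ has conditional mean at most $1/\eps$ given the previous ones. Since $e^v\le1+2v$ on $[0,1]$,
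\[
\P\Big(\sum_iS_i>D\Big)\le\exp\Big(-\frac Db+\frac{2M}{\eps b}\Big)\le e^{-D/(2b)} .
\]
While at most $D$ vertices have been used, the next component has size at least $b$ with conditional probability at least $q$. Therefore
\[
\P(L_1(t)<b)\le e^{-D/(2b)}+e^{-Mq}.
\]
Finally, $D/b\ge c\,e^\ell/\ell$, $Mq\ge c\,e^{\eta\ell/2}$ and $\ell\ge3\delta\ln n$.
\end{proof}

Put $\eps_j=n^{-\delta}e^{-j\eta}$ and $t_j=1-\eps_j$ for $0\le j\le J$, where $J$ is the last index with $t_j\in\mathcal T_\delta$. Let
\[
a_j=|\mathcal C(t_j)|,\qquad b_j=(1-\eta)\,2\ell(t_j)/\eps_j^2 .
\]
If $N_n=0$, then an endpoint of the first edge lies in a largest component at all times. By symmetry and Lemma \ref{Llow},
\begin{equation}\label{union}
\P(N_n=0)\le n\,\P(a_j\ge b_j\text{ for all }j<J)+nJ\exp(-n^c).
\end{equation}

Define
\[
\zeta_j=\ln(1+\eps_j/2)-t_j\eps_j/2=\tfrac38\eps_j^2+O(\eps_j^3).
\]
The number $v=1+\eps_j/2$ solves $v=\exp(\zeta_j+t_j(v-1))$. Induction on the number of generations then shows that $\E\exp(\zeta_jY_{t_j})\le1+\eps_j/2$.

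Given $\mathcal H_{t_j}$, the number of outside vertices directly joined to $\mathcal C(t_j)$ by time $t_{j+1}$ is dominated by a Poisson variable of mean $a_j(t_{j+1}-t_j)$. By (F3), $a_{j+1}-a_j$ is dominated by a sum of that many independent copies of $Y_{t_{j+1}}$. Hence
\[
\E\big[e^{\zeta_{j+1}a_{j+1}}\,\big|\,\mathcal H_{t_j}\big]\le e^{(\zeta_j-\kappa_j)a_j},
\]
where
\[
\kappa_j=\zeta_j-\zeta_{j+1}-\tfrac12(t_{j+1}-t_j)\eps_{j+1}=(1+O(\eta)+o(1))\,\tfrac14\eta\,\eps_j^2>0 .
\]
So $\exp(\zeta_ja_j+\sum_{i<j}\kappa_ia_i)$ is a supermartingale, and its initial mean is at most $2$. By Markov's inequality, the probability on the right of \eqref{union} is at most $2\exp(-\sum_{j<J}\kappa_jb_j)$. Moreover,
\[
\sum_{j<J}\kappa_jb_j=(1+O(\eta)+o(1))\,\frac{(\ln n)^2}2\int_\delta^{1/3-\delta}(1-3y)\dd y .
\]
Letting $\eta,\delta\to0$, we conclude that $\limsup\,(\ln n)^{-2}\ln\P(N_n=0)\le-\frac1{12}$.

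\subsection{The lower bound}

We force $\mathcal C$ to meet a schedule of sizes that its competitors are unlikely to reach. The next lemma reduces the problem to the cost of a single step.

\begin{lemma}\label{Lsched}
For each $n$, let $n^{-2}=t_0<\dots<t_J\le1-n^{-1/3}$ be times, and let $2\le k_0\le\dots\le k_J$ be integers. Assume that $k_0$ does not depend on $n$ and that $k_J/n^{2/3}\to\infty$. Suppose that there are $p_0,\dots,p_{J-1}>0$ with the following properties.
\begin{itemize}
\item[(a)] On $\{|\mathcal C(t_j)|\ge k_j\}$, we have $\P(|\mathcal C(t_{j+1})|\ge k_{j+1}\mid\mathcal H_{t_j})\ge p_j$.
\item[(b)] The event
\[
\mathcal B=\{G(t_0)\text{ has an edge}\}\cup\bigcup_{j<J}\{L_1(t_{j+1})>k_j\}
\]
has probability at most $\frac14\min_jp_j$.
\end{itemize}
Then, for large $n$, $\P(N_n=0)\ge n^{-3k_0}2^{-J-1}\prod_jp_j$.
\end{lemma}

\begin{proof}
Let $E_0$ be the event that $\mathcal C(t_0)$ is a star with centre $1$ and $k_0$ vertices. Then $\P(E_0)\ge n^{-3k_0}$ for large $n$. Let $E_{j+1}$ be the event that $E_j$ holds, that $|\mathcal C(t_{j+1})|\ge k_{j+1}$, and that the process induced on $\mathcal C(t_{j+1})\setminus\mathcal C(t_j)$ has
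\begin{itemize}
\item no edge at time $t_0$, and
\item no component larger than $k_i$ at time $t_{i+1}$, for every $i\le j$.
\end{itemize}
Then $E_j\in\mathcal H_{t_j}$. The induced process above is part of the outside process of time $t_j$, and $\mathcal B$ is an increasing event. Hence, on $E_j$,
\[
\P(E_{j+1}\mid\mathcal H_{t_j})\ge p_j-\P(\mathcal B)\ge p_j/2 .
\]

Suppose that $E_J$ holds and that $\mathcal B$ fails for the outside process of time $t_J$. Then the first edge belongs to the star. Let $t\in(t_i,t_{i+1}]$. A component of $G(t)$ other than $\mathcal C(t)$ lies either in $\mathcal C(t_{j+1})\setminus\mathcal C(t_j)$ for some $j\ge i$, or outside $\mathcal C(t_J)$. In both cases its size is at most $k_i\le|\mathcal C(t)|$. So there is no lead change up to time $t_J$.

It remains to treat the later times. Condition on $\mathcal H_{t_J}$, and let $m=n-|\mathcal C(t_J)|$. If $m<n/2$, no further change is possible. Otherwise, the outside process is a random graph process on $m\ge n/2$ vertices, with time multiplied by $m/n$. We apply (F1) to it with $\eta=\frac18$, and put $t^*=(n/m)(1+\lambda m^{-1/3})>1$. With probability at least $\frac78$, its leader at time $t^*$ has size between $K^{-1}m^{2/3}$ and $Km^{2/3}<k_J$, and is never overtaken afterwards.

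Given this, that leader is joined to $\mathcal C(t_J)$ by time $t^*$ with probability at least
\[
1-\exp\big(-k_JK^{-1}m^{2/3}(1-t_J)/n\big)\longrightarrow1 .
\]
On these events no component overtakes $\mathcal C$, either before or after $t^*$. Since $\P(\mathcal B)\le\frac14$, we get $\P(N_n=0\mid E_J)\ge\frac12$ for large $n$.
\end{proof}

We now build the schedule, in two parts. We shall check that every step has $p_j\ge n^{-\eta/2}$, and that $\P(\mathcal B)=O(n^{-\eta}\ln n)$. This gives condition (b).

\paragraph{The main part.}
Put $\eps_i=\eta e^{-i\eta^2}$ and $s_i=1-\eps_i$. Let $I$ be the last index with $\eps_I\ge n^{-1/3}(\ln n)^{2/5}$. For $0\le i\le I$, the target at time $s_i$ is
\[
b_i=\left\lceil\frac{\ell(s_{i+1})+\eta\ln n}{\alpha(s_{i+1})}\right\rceil .
\]
Lemma \ref{Lcount}(iii) gives $\P(L_1(s_{i+1})>b_i)\le Cn^{-\eta}$. We also have $b_I/n^{2/3}\to\infty$. For large $n$, uniformly in $i$,
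\begin{equation}\label{grid}
\begin{gathered}
b_{i+1}-b_i=2\eta^2b_i(1+O(\eta)),\qquad s_{i+1}-s_i=\eta^2\eps_i(1+O(\eta)),\\
b_i/(n\eps_i)=O\big((\ln n)^{-1/5}\big).
\end{gathered}
\end{equation}

Suppose that $a=|\mathcal C(s_i)|$ satisfies $b_i\le a<b_{i+1}$; for larger $a$ there is nothing to prove. Write $s=s_{i+1}$, $m=n-a$ and $\mu=a(s_{i+1}-s_i)$. Contract $\mathcal C(s_i)$ to a single root. At time $s$, the root is joined to each outside vertex with odds $\beta_0=e^{\mu/n}-1\ge\mu/n$. The outside edges have odds $\beta\ge s/n$.

By the weighted Cayley formula, the component of the root is a tree with exactly $k$ outside vertices with probability
\[
\binom mk\beta_0(\beta_0+k\beta)^{k-1}e^{-\mu m/n}\,e^{-s(km-k(k+1)/2)/n}.
\]
We use the integers $k$ with $b_{i+1}-b_i\le k\le b_{i+1}-b_i+\eps_i^{-2}$. For these, $k=2\eta^2b_i(1+O(\eta))$. By \eqref{binom}, \eqref{grid} and Stirling's formula, the probability above is at least
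\[
\frac{\mu(\mu+ks)^{k-1}e^{-\mu-ks}}{k!}\,e^{-o(k\eps_i^2)}
\ge\frac{\mu}{\mu+ks}\,\frac1{e\sqrt k}\,\exp\Big(-k\,\alpha\big(s+\tfrac\mu k\big)-o(k\eps_i^2)\Big).
\]
Here $\mu/k=\frac12\eps_i(1+O(\eta))$, so $\alpha(s+\mu/k)=\frac18\eps_i^2(1+O(\eta))$. Also $\eps_i\sqrt k\le C\sqrt{\ln n}$. Summing over $k$, we see that this step succeeds with probability at least
\[
\frac{c}{\sqrt{\ln n}}\exp\Big(-(1+O(\eta))\,\frac{\eta^2}2\big(\ell(s_i)+\eta\ln n\big)\Big).
\]
For small $\eta$ and large $n$, this exceeds $n^{-\eta/2}$. There are $O(\ln n)$ such steps, and $\eta^2\sum_i\ell(s_i)\sim\frac16(\ln n)^2$. The product of their probabilities is therefore at least
\[
\exp\left(-\big(\tfrac1{12}+O(\eta)+o(1)\big)(\ln n)^2\right).
\]

\paragraph{The initial part.}
We must reach the size $b_0=O(\ln n)$ by time $s_0$. Let $k_0=\lceil12/\eta\rceil$ be the target at time $t_0=n^{-2}$. For $k_0\le k\le b_0$, let $k$ be the target at time $\tau_k=\frac1{10}n^{-3/k}$. The steps from $t_0$ to $\tau_{k_0}$ and from $\tau_{b_0}$ to $s_0$ require no growth, so they have probability $1$.

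For the step from $\tau_k$ to $\tau_{k+1}$, one edge leaving $\mathcal C$ suffices. We have
\[
k(\tau_{k+1}-\tau_k)\ge\frac{3\tau_k\ln n}{k+1}\ge c\,\tau_k,
\]
where $c$ depends on $\eta$. So this step has probability at least $c\,n^{-3/k}\ge n^{-\eta/2}$. The product over $k$ is $\exp(-O(\ln n\ln\ln n))$.

As for the competitors, $G(t_0)$ has an edge with probability at most $1/n$. Counting trees on $k+1$ vertices gives
\[
\P(L_1(\tau_{k+1})>k)\le n(e\tau_{k+1})^k\le1/n .
\]
The two steps without growth add nothing to $\mathcal B$, since $L_1$ is non-decreasing.

\medskip
The whole schedule has $O(\ln n)$ steps and satisfies the hypotheses of Lemma \ref{Lsched}. Hence
\[
\liminf_{n\to\infty}\frac{\ln\P(N_n=0)}{(\ln n)^2}\ge-\frac1{12}-O(\eta).
\]
Letting $\eta\to0$ completes the proof of Theorem \ref{T2}. \qed

\section{Applications}\label{S5}

Theorem \ref{T1} also describes the sizes of the successive leaders.

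\begin{corollary}
Let $0\le y\le\frac23$. The number of lead changes that produce a leader with at most $n^y$ vertices, divided by $(\ln n)^2$, converges in probability to $y-\frac34y^2$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lmix}, $\ln L_1(1-n^{-x})/\ln n\to2x$ in probability for $0<x<\frac13$. Since $L_1$ is non-decreasing, it suffices to apply Theorem \ref{T1} with $x$ slightly below and slightly above $y/2$. The cases $y=0$ and $y=\frac23$ follow by monotonicity.
\end{proof}

Ben-Naim and Krapivsky also predicted $(\ln n)^2$ growth when pairs of clusters merge at a rate that does not depend on their sizes. The cluster sizes then evolve, merger by merger, as they do when the edges of a path are inserted in uniform random order. Here the method is simpler, because almost every cut dethrones the largest cluster.

\begin{proposition}
Insert the edges of a path on $n$ vertices in uniform random order. The number of lead changes, divided by $(\ln n)^2$, converges in probability to $\frac12$.
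\end{proposition}

\begin{proof}
Destroy the path by removing each edge at rate $1$. Let $M_1\ge M_2$ be the two largest cluster sizes at time $s$. As in Section \ref{S2}, the number of lead changes lies between two counting processes, now with intensities
\[
(2M_2-M_1\pm1)_+\ind_{\{M_1>M_2\}} .
\]
The expected number of clusters with more than $k$ vertices is at most $(1+ns)e^{-sk}$. Hence $\E M_1\le\min(n,Cs^{-1}\ln n)$ for $s\le1$. The times $s\le n^{-1+\delta}$ and $n^{-\delta}\le s\le1$ thus contribute at most $1+C\delta(\ln n)^2$ changes on average. The times $s>1$ contribute at most $M_1(1)$ changes.

Now let $s=n^{-y}$ with $0<y<1$, and put $k=(\ln(ns)-2\ln\ln n)/s$. Each outer third of the path contains order $n/k$ disjoint stretches of $\lceil k\rceil$ vertices, and the expected number of intact ones is at least $c\ln n$. With high probability, both outer thirds contain an intact stretch and the middle third contains a cut. Then $M_2\ge k$. Together with the first moment bound, this shows that $sM_i/\ln(ns)\to1$ in $L^1$ for $i=1,2$.

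The expected number of pairs of clusters with a common size in $[k,n/2)$ is
\[
O\Big(\sum_{j\ge k}n^2s^4e^{-2sj}\Big)=O(s(\ln n)^4)=o(1).
\]
So $M_1>M_2$ with high probability. Both intensities, multiplied by $s/\ln n$, therefore tend to $1-y$ in $L^1$. The martingale argument of Proposition \ref{Pbulk} then gives the limit $\int_0^1(1-y)\dd y=\frac12$.
\end{proof}

\section{Proof of Lemma \ref{Lmix}}\label{S6}

Put $\delta=\frac13-y'$. Primes denote quantities evaluated at time $t'$.

\paragraph{One time.}
We treat time $t$; the same argument applies to $t'$. It will be useful to work with $G_{n-d}(t)$, for an arbitrary sequence $d=d_n\le n^{2/3-\delta}$.

Define $u$ by $\omega_t(u)=\alpha$. Then $(\alpha u)^{5/2}e^{\alpha u}$ is of order $e^\ell$, so $\alpha u\sim\ell$. Uniformly for bounded $v$,
\[
\omega_t(u+v/\alpha)\sim\alpha e^{-v}.
\]
Since $\eps\ge n^{-1/3+\delta}$, we have $u=o(n^{2/3-\delta})$. Lemma \ref{Lcount}(i) and (ii) then give
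\begin{equation}\label{uniform}
z_{n-d'}(k)\sim\omega_t(k)\qquad\text{uniformly for }u/2\le k\le2u\text{ and }d'\le2n^{2/3-\delta}.
\end{equation}

Let $\Xi$ be the point process of the numbers $\alpha(|B|-u)$, where $B$ runs over the components of $G_{n-d}(t)$. The expected number of ordered tuples of distinct components with sizes $k_1,\dots,k_r$ is
\[
\prod_{i=1}^rz_{n-d-k_1-\dots-k_{i-1}}(k_i).
\]
By \eqref{uniform}, the joint factorial moments of $\Xi$ on disjoint bounded intervals converge to those of a Poisson process with intensity $e^{-v}\dd v$. Moreover, Lemma \ref{Lcount}(iii) gives
\begin{equation}\label{tail}
\E\,\Xi([v,\infty))\le Ce^{-v}\qquad\text{for }v\ge0 .
\end{equation}
So the two largest points of $\Xi$ converge in distribution to the two largest points of this Poisson process. Their difference is exponential with mean $1$. In particular, $\alpha L_1/\ell\to1$ in probability, and \eqref{tail} upgrades this to convergence in $L^1$.

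\paragraph{The leading components are forgotten.}
From now on we work with all $n$ vertices. Let $\mathcal A$ be the event that some component of $G(t)$ of size at least $L_2(t)$ is contained in a component of $G(t')$ of size at least $u'/2$. We show that $\P(\mathcal A)\to0$.

Suppose that a given set $B$ with $|B|\le2u$ is a component of $G(t)$. Conditionally on this, the expected number of edges that leave $B$ at time $t'$ is at most $|B|(t'-t)\le|B|\eps$. By (F3), the component of $B$ in $G(t')$ has expected size at most $2u(1+\eps/\eps')$. Since $u/u'=O((\eps'/\eps)^2)$, Markov's inequality shows that this component has size at least $u'/2$ with conditional probability $O(\eps'/\eps)=o(1)$.

For fixed $w>0$, the expected number of components of $G(t)$ with size in $[u-w/\alpha,2u]$ is bounded. Consequently,
\[
\P(\mathcal A)\le\P(L_2(t)<u-w/\alpha)+\P(L_1(t)>2u)+o(1).
\]
We let $n\to\infty$ and then $w\to\infty$.

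\paragraph{Two times.}
Let $f\ge0$ be continuous with compact support in $(0,\infty)$, and suppose that $\bar f=\int f(v)e^{-v}\dd v>0$. Put $F=f(X(t))$, so that $\E F\to\bar f$.

Fix bounded intervals $I_1,\dots,I_r$. Let $M$ be the number of ordered tuples $(B_1,\dots,B_r)$ of distinct components of $G(t')$ such that $\alpha'(|B_i|-u')\in I_i$ for every $i$. By the first step,
\[
\E M\longrightarrow\prod_{i=1}^r\int_{I_i}e^{-v}\dd v\qquad\text{and}\qquad\E M^2=O(1).
\]

For each such tuple, let $F^{B_1,\dots,B_r}$ be the value of $F$ computed after deleting the vertices of $B_1\cup\dots\cup B_r$ from $G(t)$. This deletion removes whole components of $G(t)$. Outside $\mathcal A$, and for large $n$, it removes none of size at least $L_2(t)$, so it does not change $F$. By the Cauchy--Schwarz inequality,
\[
\E[FM]=\E\sum_{(B_1,\dots,B_r)}F^{B_1,\dots,B_r}+o(1).
\]

Given that $B_1,\dots,B_r$ are components of $G(t')$, the clocks on the remaining vertices are unconditioned. At most $2ru'\le n^{2/3-\delta}$ vertices have been deleted. By the first step, the conditional mean of $F^{B_1,\dots,B_r}$ tends to $\bar f$, uniformly over the tuples. Therefore
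\[
\E[FM]\longrightarrow\bar f\prod_{i=1}^r\int_{I_i}e^{-v}\dd v .
\]

Now consider the probability measure with density $F/\E F$. Under this measure, the point process $\Xi'$ still has the limiting factorial moments of the Poisson process. The density is bounded, so \eqref{tail} also holds under it, with a larger constant. Hence $X(t')$ is asymptotically exponential with mean $1$ under this measure. That is, for every bounded continuous $\varphi$,
\[
\E\big[f(X(t))\,\varphi(X(t'))\big]\longrightarrow\bar f\int_0^\infty\varphi(v)e^{-v}\dd v .
\]
Together with the convergence of the marginals, this proves the lemma. \qed

\end{document}
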